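\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Lexp}{L_{\mathrm{exp}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title[Optimal domains of the finite Hilbert transform]
{Optimal domains of the finite Hilbert transform\\ for arbitrary rearrangement invariant targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Curbera, Okada and Ricker proved that the optimal domain $[T,\Lexp]$ of the finite Hilbert transform with values in $\Lexp$ is $L^\infty$. We determine the rearrangement invariant hull of $[T,Y]$ for every rearrangement invariant target $Y$. It is given by a weak-type analogue of the Calder\'on operator. As consequences, we characterize the targets with optimal domain $L^\infty$, find both best constants in $[T,\Lexp]=L^\infty$, and compute $[T,Y]$ for all Lorentz--Zygmund spaces. We also characterize when $[T,Y]$ is rearrangement invariant, and show that this fails for certain Orlicz spaces arbitrarily close to $\Lexp$.
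\end{abstract}

\maketitle

\section{Introduction}

Let $I=(-1,1)$. Functions are complex valued. The finite Hilbert transform of $f\in L^1=L^1(I)$ is
\[
Tf(x)=\frac1\pi\,\mathrm{p.v.}\!\int_I\frac{f(y)}{y-x}\,dy,\qquad x\in I .
\]
Let $f^*$ be the decreasing rearrangement of $|f|$, extended by $0$ on $[2,\infty)$, and let $f^{**}(t)=t^{-1}\int_0^tf^*$ for $t>0$. Functions on $(0,2)$ are identified with functions on $I$ by translation. Put
\[
\ell(t)=\log\frac{2e}{t},\qquad
\|g\|_{\Lexp^\alpha}=\sup_{0<t<2}\frac{g^{**}(t)}{\ell(t)^\alpha},\qquad
\|g\|_{L(\log L)^\alpha}=\int_0^2g^*\ell^\alpha ,
\]
and $\Lexp=\Lexp^1$. These are the norms used in \cite{COR26}.

A \emph{symmetric ideal} is a linear space $Y$ of measurable functions on $I$ such that $g\in Y$ and $h^*\le g^*$ imply $h\in Y$. No norm is required. An \emph{r.i.\ space} is a rearrangement invariant Banach function space in the sense of \cite{BS}; we set $\|g\|_Y=\infty$ if $g\notin Y$. The \emph{optimal domain} of $T$ with values in $Y$ is
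\[
[T,Y]=\{f\in L^1:\ Th\in Y\text{ whenever }|h|\le|f|\}.
\]
It is the largest order ideal of $L^1$ that $T$ maps into $Y$. For an r.i.\ space $Y$ put $\|f\|_{[T,Y]}=\sup_{|h|\le|f|}\|Th\|_Y$.

\subsection*{Previous results}
Curbera, Okada and Ricker identified $[T,Y]$ in three cases.
\begin{itemize}
\item $[T,Y]=Y$ if $Y$ is an r.i.\ space with nontrivial Boyd indices \cite{COR19,COR21}.
\item $[T,L^1]=L\log L$ \cite{COR24a}, using a theorem of Stein \cite{St}.
\item $[T,\Lexp]=L^\infty$ \cite[Theorem 6.5]{COR26}. The proof rests on the inequality $\|T\chi_A\|_{\Lexp}>1/(\pi e^2)$ for $|A|>0$ from \cite{COR24b}, which gives $\|f\|_{[T,\Lexp]}\ge\|f\|_\infty/(\pi e^2)$.
\end{itemize}
In each case the optimal domain turned out to be rearrangement invariant. If one admits only rearrangement invariant domains from the outset, the answer is classical. It is given by the Calder\'on operator
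\[
Sf(t)=f^{**}(t)+\int_t^\infty f^*(s)\frac{ds}s=\int_0^\infty f^{**}(te^u)\,du ;
\]
see \cite{Bo}, \cite[Section III.4]{BS}, and \cite{EMMP,STZ} for optimal domains and ranges in that setting. The classical lower bound is obtained by rearranging $f$. It therefore gives no upper bound for the space $[T,Y]$, in whose definition $f$ may be multiplied by bounded functions but may not be moved.

Lower bounds that involve no rearranging are known for characteristic functions (Stein and Weiss \cite{SW}). They are also known for functions with a gap in their essential range (Gissy, Miihkinen and Virtanen \cite{GMV}; Norrbo and Virtanen \cite{NV}). The latter bounds are of exponential type, with a rate fixed by the width of the gap.

\subsection*{New results}
Define
\[
Rf(t)=\sup_{u\ge0}\,(1+u)f^{**}(te^u)=\sup_{s\ge t}f^{**}(s)\log\frac{es}t .
\]
Thus $Sf(t)$ is the $L^1$ norm of $u\mapsto f^{**}(te^u)$, while $Rf(t)$ is essentially its weak $L^1$ norm. Throughout, $C$ denotes an absolute constant.

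\begin{theorem}\label{A}
Let $f\in L^1$.
\begin{enumerate}
\item[(a)] There is $h$ with $|h|=|f|$ such that $Rf(t)\le C\,(Th)^*(t/24)$ for all $0<t<2$.
\item[(b)] There is $f_\flat\ge0$ with $f_\flat^*=f^*$ such that $(Th)^*\le C\,Rf$ on $(0,2)$ for every $h$ with $|h|\le f_\flat$.
\end{enumerate}
\end{theorem}

Part (b) shows that (a) is, up to constants, the best lower bound that depends only on the distribution of $|f|$. For a symmetric ideal $Y$ put
\[
Y_S=\{f\in L^1:Sf\in Y\},\qquad Y_R=\{f\in L^1:Rf\in Y\},
\]
where $Sf$ and $Rf$ are restricted to $(0,2)$.

\begin{theorem}\label{B}
For every symmetric ideal $Y$,
\[
Y_S\subseteq[T,Y]\subseteq Y_R .
\]
Moreover, $Y_R$ is the smallest symmetric ideal containing $[T,Y]$, and $Y_S$ is the largest one contained in it. Hence $[T,Y]$ is symmetric if and only if $Y_R=Y_S$. If $Y$ is an r.i.\ space, then, with absolute constants,
\[
\inf_{g^*=f^*}\|g\|_{[T,Y]}\asymp\|Rf\|_Y,\qquad
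\sup_{g^*=f^*}\|g\|_{[T,Y]}\asymp\|Sf\|_Y .
\]
\end{theorem}

The assertions about $S$ alone are classical; those involving $R$ are new. For the usual scales $Y_R=Y_S$ (Corollary \ref{cor}). This recovers the three results above and gives $[T,Y]$ for every Lorentz--Zygmund space, normable or not. For example,
\begin{equation}\label{scales}
[T,\Lexp^{\alpha+1}]=\Lexp^\alpha,\qquad
[T,L(\log L)^\alpha]=L(\log L)^{\alpha+1}\qquad(\alpha\ge0).
\end{equation}
The case $\alpha=0$ of the first identity is \cite[Theorem 6.5]{COR26}. We strengthen that case in two further ways. For an r.i.\ space $Y$ let
\[
d(Y)=\lim_{a\downarrow0}\|\ell\chi_{(0,a)}\|_Y\in[0,\infty].
\]

\begin{theorem}\label{C}
\begin{enumerate}
\item[(a)] Let $Y$ be an r.i.\ space. Then $[T,Y]=L^\infty$ if and only if $0<d(Y)<\infty$, and in that case $\|f\|_{[T,Y]}\ge\frac2\pi d(Y)\|f\|_\infty$. If $d(Y)=\infty$, then $[T,Y]=\{0\}$. If $d(Y)=0$, then $[T,Y]\supsetneq L^\infty$.
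\item[(b)] For all $f\in L^1$,
\[
\tfrac2\pi\|f\|_\infty\le\|f\|_{[T,\Lexp]}\le\|f\|_\infty ,
\]
and both constants are best possible.
\end{enumerate}
\end{theorem}

Part (a) is analogous to a theorem of Astashkin and Curbera \cite{AC} on Rademacher multiplicator spaces. Our last theorem shows that the two spaces in Theorem \ref{B} can differ.

\begin{theorem}\label{D}
Let $Z$ be any r.i.\ space with $d(Z)=0$. There is an Orlicz space $L_\Phi$ such that $Y=Z\cap L_\Phi$ contains $\Lexp$ and $[T,Y]$ is not rearrangement invariant. In particular, for each $\varepsilon>0$ there is an Orlicz space $Y$ with $\Lexp\subseteq Y\subseteq\Lexp^{1+\varepsilon}$ whose optimal domain is not rearrangement invariant.
\end{theorem}

For such targets, membership in $[T,Y]$ depends on the position of the level sets of $f$. We do not give a geometric criterion for it.

\section{Preliminaries}

We use the following standard facts \cite[Section III.4]{BS}, \cite[Chapters I and III]{Ga}. The formula defining $T$ makes sense on all of $\R$, where it is the Fourier multiplier $i\sgn$. In particular $\|Tf\|_2\le\|f\|_2$. For $f\in L^1$ we have the inequalities of Kolmogorov and Calder\'on,
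\begin{equation}\label{classical}
|\{|Tf|>\lambda\}|\le C\|f\|_1/\lambda,\qquad (Tf)^*\le C\,Sf .
\end{equation}
For real $f$, the function
\begin{equation}\label{cauchy}
F(z)=\frac i\pi\int\frac{f(y)}{z-y}\,dy
\end{equation}
is analytic in the upper half-plane. Its real part is the Poisson integral of $f$, and its boundary values are $f-iTf$ a.e.

Let $Y$ be a symmetric ideal, $g\in Y$ and $n\in\mathbb N$. On $(0,2)$ the function $g^*(\cdot/n)$ is equimeasurable with a sum of $n$ disjoint translates of $g^*\chi_{(0,2/n)}$. So it lies in $Y$, and its norm is at most $n\|g\|_Y$ if $Y$ is an r.i.\ space.

The operators $R$ and $S$ are countably subadditive, because $f\mapsto f^{**}$ is. The function $Rf$ is finite and nonincreasing, and $tRf(t)$ is nondecreasing. We also use
\[
R_0f(t)=\sup_{s\ge t}f^*(s)\log(es/t).
\]

\begin{lemma}\label{elem}
For $f\in L^1$ and $0<t<2$,
\begin{gather}
\max\{f^{**}(t),\,f^{**}(2)\ell(t)\}\le Rf(t)\le Sf(t)\le\ell(t)f^{**}(t)\le Rf(t^2/2),\label{chain}\\
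Rf(t)\le f^{**}(t)+2R_0f(t).\label{R0}
\end{gather}
\end{lemma}

\begin{proof}
The first and last inequalities in \eqref{chain} follow by choosing a particular $s$ in the definition of $R$. Let $\varphi(u)=f^{**}(te^u)$. Since $\varphi$ is nonincreasing and $e^u\varphi(u)$ is nondecreasing, we have $u\varphi(u)\le\int_0^u\varphi$ and $\varphi(u)\le\int_u^\infty\varphi$. Hence $Rf\le Sf$. Next,
\begin{equation}\label{Sform}
Sf(t)=\int_t^2f^{**}(s)\frac{ds}s+f^{**}(2)\le\ell(t)f^{**}(t).
\end{equation}
Finally,
\[
\varphi(u)=e^{-u}f^{**}(t)+\int_0^ue^{v-u}f^*(te^v)\,dv
\le e^{-u}f^{**}(t)+R_0f(t)\int_0^u\frac{e^{v-u}}{1+v}\,dv .
\]
Multiply by $1+u$, and use $1+u\le(1+v)(1+u-v)$ and $\int_0^\infty(1+w)e^{-w}dw=2$. This gives \eqref{R0}.
\end{proof}

The next lemma is a version for complex functions of Zygmund's classical exponential estimate. Let
\[
B(u)=\frac1{2\pi}\int_0^{2\pi}\cosh(u\cos\phi)\,d\phi=\sum_{k\ge0}\frac{(u/2)^{2k}}{(k!)^2}.
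\]
This function is increasing and log-convex on $[0,\infty)$. Restricting the integral to $\{a\cos\phi\ge b\}$ gives
\begin{equation}\label{Bgrowth}
B(au)\ge c_{a,b}\,e^{bu}\qquad(0<b<a,\ u\ge0)
\end{equation}
with $c_{a,b}>0$.

\begin{lemma}\label{exp}
If $|h|\le\chi_E$ with $E\subseteq I$, and $0<a<\pi/2$, then
\begin{equation}\label{bessel}
\int_I\big(B(a|Th|)-1\big)\le\frac{a^2}{4\cos a}|E| .
\end{equation}
Consequently, if $|h|\le b\chi_E$ and $\lambda\ge b>0$, then
\begin{equation}\label{tail}
|\{|Th|>\lambda\}|\le C|E|e^{-\lambda/b}.
\end{equation}
\end{lemma}

\begin{proof}
First let $h\in C_c^\infty(\R)$ be real with $|h|\le1$, and let $F$ be its transform \eqref{cauchy}. The function $\cos(aF)-1$ is continuous on the closed half-plane and is $O(|z|^{-2})$. By Cauchy's theorem its integral over $\R$ vanishes. Taking real parts gives $\int_\R(\cos(ah)\cosh(aTh)-1)=0$. Therefore
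\[
\cos a\int_\R(\cosh(aTh)-1)\le\int_\R\cos(ah)(\cosh(aTh)-1)=\int_\R(1-\cos ah)\le\frac{a^2}2\|h\|_2^2 .
\]
By mollification and Fatou's lemma, the inequality between the outer terms holds for all real $h$ with $|h|\le\chi_I$. For complex $h$, apply it to $\re(e^{i\phi}h)$ and average over $\phi$. This proves \eqref{bessel}.

By \eqref{Bgrowth}, $B(6u/5)-1\ge e^u/C$ for $u\ge1$. So \eqref{tail} follows from \eqref{bessel} for $h/b$ and Chebyshev's inequality.
\end{proof}

\section{The lower bound: proof of Theorem \ref{A}(a)}

By \eqref{R0} it suffices to control $R_0f$ and $f^{**}$. We obtain the first from rapidly oscillating signs and the second from a constant sign.

\subsection{Oscillating signs}
Let $P(u)=\frac4\pi\arctan e^{-\pi u/2}$ for $0\le u\le\infty$. Then
\begin{equation}\label{P}
e^{-\pi u/2}\le P(u)\le\tfrac4\pi e^{-\pi u/2}.
\end{equation}

\begin{proposition}\label{signs}
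Let $f\in L^1$ and $0<\varepsilon<1$. There is a measurable $\sigma\colon I\to\{-1,1\}$ such that, simultaneously for all $\lambda>0$,
\begin{equation}\label{dist}
|\{|T(\sigma f)|>\lambda\}|\ge(1-\varepsilon)\int_IP\Big(\frac{(1+\varepsilon)\lambda}{|f(x)|}\Big)dx .
\end{equation}
In particular, for all $s,t\in(0,2)$,
\begin{equation}\label{rear}
(T(\sigma f))^*(t)\ge\frac2{\pi(1+\varepsilon)}\,f^*(s)\log\frac{(1-\varepsilon)s}t .
\end{equation}
\end{proposition}

The proof uses the square wave and its conjugate,
\[
r(x)=\sgn\sin x=\frac4\pi\sum_{k\ge1\text{ odd}}\frac{\sin kx}k,\qquad
\xi(x)=\frac2\pi\log\Big|\cot\frac x2\Big|=\frac4\pi\sum_{k\ge1\text{ odd}}\frac{\cos kx}k .
\]
Write $r_n(x)=r(nx)$ and $\xi_n(x)=\xi(nx)$ for $n\in\mathbb N$. Regard $\xi$ as a random variable on $(-\pi,\pi)$ with normalized measure. Then $\mathbb P(|\xi|>u)=P(u)$, and $\xi$ has density $1/(2\cosh(\pi u/2))$. This density is even and decreasing in $|u|$, so among intervals of a given length the centred one has the largest probability. Hence, for complex $b$ and $a\ne0$,
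\begin{equation}\label{shift}
\mathbb P(|b+a\xi|>\lambda)\ge\mathbb P\big(|\re(b/a)+\xi|>\lambda/|a|\big)\ge P(\lambda/|a|).
\end{equation}

\begin{lemma}\label{osc}
Let $f\in L^\infty$, $E=\{f\ne0\}$, $g\in L^2$ and $\lambda>0$. Then $T(r_nf)\to0$ in $L^2(I\setminus E)$, and
\[
\liminf_{n\to\infty}\big|E\cap\{|g+T(r_nf)|>\lambda\}\big|\ge\int_EP(\lambda/|f|).
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{L2}
\|T(r_nf)-\xi_nf\|_{2}\to0 .
\end{equation}
By Plancherel's theorem, $\|T(e^{i\nu x}f)-i\sgn(\nu)e^{i\nu x}f\|_2\to0$ as $|\nu|\to\infty$. So \eqref{L2} holds when $r$ and $\xi$ are replaced by their $N$th Fourier sums $r^N$ and $\xi^N$. The error in this replacement is at most
\[
\|f\|_\infty\big(\|r-r^N\|_{L^2(-\pi,\pi)}+\|\xi-\xi^N\|_{L^2(-\pi,\pi)}\big),
\]
uniformly in $n$. This proves \eqref{L2} and the first assertion.

For bounded Lipschitz $\psi\colon\mathbb C\to\R$ we claim that
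\[
\int_E\psi(g+T(r_nf))\to\int_E\mathbb E\,\psi(g(x)+f(x)\xi)\,dx .
\]
By \eqref{L2} we may replace the left side by $\int_E\psi(g+f\xi_n)$. For simple $f$ and $g$ this has the stated limit, because the dilates of a bounded periodic function converge weak$^*$ to its mean. The general case follows by approximation in $L^2(E)$, since $\sup_n\|\xi_n\|_2<\infty$. Now let $\psi$ increase to the indicator of $\{|z|>\lambda\}$ and use \eqref{shift}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{signs}]
Assume $f\ne0$ and put $\eta=\varepsilon/3$. We divide the support of $f$ into pieces, each of which is needed only for a bounded range of $\lambda$.

\emph{Step 1: the pieces.} Let $A_0=\{f\ne0\}$. For $k\ge1$ let $m_k=f^*(2^{-k}|A_0|)\in(0,\infty)$. Choose sets $A_0\supset A_1\supset\cdots$ with
\[
|A_k|=2^{-k}|A_0|,\qquad \{|f|>m_k\}\subseteq A_k\subseteq\{|f|\ge m_k\}.
\]
Put $E_k=A_{k-1}\setminus A_k$, $f_k=f\chi_{E_k}\in L^\infty$, and
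\[
D_k(\lambda)=\int_{E_k}P(\lambda/|f|),\qquad D(\lambda)=\sum_{k\ge1}D_k(\lambda)=\int_IP(\lambda/|f|).
\]
For fixed $k\ge1$,
\[
\sum_{j\le k}D_j((1+\varepsilon)\lambda)\le2P\big((1+\varepsilon)\lambda/m_k\big),\qquad
\sum_{j>k}D_j(\lambda)\ge|A_k|P(\lambda/m_k).
\]
By \eqref{P}, the ratio of the first sum to the second tends to $0$ as $\lambda\to\infty$. Each $D_j$ is decreasing, so there are $0=\Lambda_0<\Lambda_1<\cdots\to\infty$ with
\begin{equation}\label{Lambda}
\sum_{j>k}D_j(\lambda)\ge(1-\eta)D((1+\varepsilon)\lambda)\qquad(\lambda>\Lambda_k,\ k\ge0).
\end{equation}
The function $D_k$ is continuous and positive on $[0,\Lambda_k]$. Hence there is a finite set $M_k\subset(0,\Lambda_k]$ such that each $\lambda\in(0,\Lambda_k]$ admits $\mu\in M_k$ with $\mu\ge\lambda$ and $D_k(\mu)\ge(1-\eta)D_k(\lambda)$.

\emph{Step 2: the frequencies.} Let $U_k$ be the set of measurable $G$ such that
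\[
|E_k\cap\{|G|>\mu\}|>(1-\eta)D_k(\mu)\quad\text{for all }\mu\in M_k .
\]
Let $\rho_k(G)=\int_{E_k}\min(1,|G|)$. This subadditive functional defines convergence in measure on $E_k$. The quantity $|E_k\cap\{|G|>\mu\}|$ is lower semicontinuous for this convergence, by Fatou's lemma along a.e.\ convergent subsequences. So $U_k$ is $\rho_k$-open.

We choose $n_k\in\mathbb N$ and $\delta_k>0$ inductively, writing $G_k=\sum_{j\le k}T(r_{n_j}f_j)$ and $G_0=0$. By Lemma \ref{osc} applied to $f_k$ and $g=G_{k-1}$, we can take $n_k$ so large that
\[
G_k\in U_k,\qquad\rho_j(T(r_{n_k}f_k))\le2^{-k}\delta_j\quad(j<k).
\]
We then take $\delta_k$ so small that $\rho_k(G-G_k)\le\delta_k$ implies $G\in U_k$.

\emph{Step 3: conclusion.} Let $\sigma=r_{n_k}$ a.e.\ on $E_k$ and $\sigma=1$ elsewhere, and put $G=T(\sigma f)$. By \eqref{classical}, $G_k\to G$ in measure. Hence $\rho_j(G-G_j)\le\sum_{k>j}2^{-k}\delta_j\le\delta_j$, and $G\in U_j$ for every $j$.

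Given $\lambda>0$, take $k$ with $\Lambda_k<\lambda\le\Lambda_{k+1}$. For $j>k$ we have $\lambda\le\Lambda_j$, so the choice of $M_j$ gives
\[
|E_j\cap\{|G|>\lambda\}|\ge(1-\eta)^2D_j(\lambda).
\]
Sum over $j>k$, and use \eqref{Lambda} and $(1-\eta)^3\ge1-\varepsilon$. This proves \eqref{dist}.

To prove \eqref{rear}, assume that its right side is positive. Since $|f|\ge f^*(s)$ on a set of measure at least $s$, \eqref{dist} and \eqref{P} give
\[
|\{|G|>\lambda\}|\ge(1-\varepsilon)s\exp\Big(-\frac{\pi(1+\varepsilon)\lambda}{2f^*(s)}\Big).
\]
If $\lambda>0$ is less than the right side of \eqref{rear}, this exceeds $t$, and so $G^*(t)>\lambda$.
\end{proof}

\subsection{A constant sign}
The next lemma is a local form of the principle behind Stein's theorem \cite{St}. It is proved by the standard harmonic measure method. It uses the values of $Tf$ on $I$ only.

\begin{lemma}\label{pos}
If $0\le f\in L^1$ and $0<t\le1$, then $f^{**}(t)\le200\,(f+|Tf|)^*(t)$.
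\end{lemma}

\begin{proof}
Assume $f\ne0$ and let $\lambda=f^{**}(t)/5$. We claim that there are disjoint intervals $J\subseteq I$, whose union $\Omega$ has measure at least $2t$, on each of which the mean of $f$ exceeds $\lambda$. If the mean over $I$ exceeds $\lambda$, take $I$ itself. Otherwise the Calder\'on--Zygmund decomposition gives intervals with means in $(\lambda,2\lambda]$ such that $f\le\lambda$ a.e.\ off $\Omega$. Then
\[
5\lambda t=\int_0^tf^*\le2\lambda|\Omega|+\lambda t,
\]
which proves the claim.

Let $F$ be as in \eqref{cauchy}, $a=\lambda/40$, and $u=\re\frac a{a+F}$. Since $\re F>0$, the function $u$ is positive, bounded and harmonic, so it is the Poisson integral of its boundary values. These are at least $1/2$ wherever $|F|\le a$.

For one of the intervals $J$, with centre $x_J$, put $z=x_J+i|J|/2$. The Poisson kernel at $z$ is at least $1/(\pi|J|)$ on $J$. Hence $\re F(z)\ge\lambda/\pi$ and
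\[
\frac{|J\cap\{|F|\le a\}|}{2\pi|J|}\le u(z)\le\frac a{\re F(z)}\le\frac\pi{40}.
\]
Since $\pi^2/20<1/2$, we have $|F|>a$ on more than half of each $J$. So $f+|Tf|\ge|F|>a$ on a subset of $I$ of measure greater than $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(a)]
We may assume $f\ge0$. Take $\sigma$ from Proposition \ref{signs} with $\varepsilon=1/2$, and put
\[
h=\frac{1+i\sigma}{\sqrt2}f,\qquad G=\sqrt2\,|Th|=\big(|Tf|^2+|T(\sigma f)|^2\big)^{1/2}.
\]
Then $|h|=f$. Let $0<\tau\le1$. Inequality \eqref{rear} with $t=\tau/6$ gives $R_0f(\tau)\le3G^*(\tau/6)$. By Lemma \ref{pos} and $f^*\le R_0f$,
\[
f^{**}(\tau)\le200\big(f^*(\tau/2)+(Tf)^*(\tau/2)\big)\le800\,G^*(\tau/12).
\]
So $Rf(\tau)\le806\,G^*(\tau/12)$ by \eqref{R0}. Take $\tau=t/2$ and use $Rf(t)\le Rf(t/2)$.
\end{proof}

\section{The extremal rearrangement: proof of Theorem \ref{A}(b)}

Assume $f\ne0$. We place the level sets of $f$ far apart in comparison with their lengths. Put $s_k=4^{-k-1}$ for $k\ge0$. For $k\ge1$ let $J_k=(2^{-k},2^{1-k})$, and let $I_k$ be the concentric interval of length $3s_k$. On $I_k$ let $f_\flat$ be a translate of $f^*|_{[s_k,4s_k)}$. The remaining set $I_0=I\setminus\bigcup_{k\ge1}I_k$ has measure $7/4$. On it put $f_\flat(x)=f^*(\frac14+|I_0\cap(-1,x)|)$. Then $f_\flat^*=f^*$.

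Let $|h|\le f_\flat$ and $h_k=h\chi_{I_k}$. We have
\[
|h_k|\le f^*(s_k),\quad|I_k|\le8s_k\quad(k\ge0),\qquad
\|h_k\|_1\le\int_{s_k}^{4s_k}f^*\quad(k\ge1).
\]
The series $\sum_kTh_k$ converges to $Th$ in measure, and the $J_k$ are disjoint. Hence $|Th|\le W+2V$ a.e., where
\[
W=\sum_{k\ge1}|Th_k|\chi_{I\setminus J_k},\qquad V=\sup_{k\ge0}|Th_k| .
\]

\emph{Estimate of $W$.} Let $k\ge1$, $x\notin J_k$ and $y\in I_k$. Then $|x-y|\ge2^{-k}/4$. If $|x|>4\cdot2^{-k}$, then also $|x-y|\ge|x|/2$. In all cases $|x-y|\ge\max(|x|,2^{-k})/16$. Since $\sqrt s\le2^{-k}$ for $s\le4s_k$,
\[
W(x)\le\frac{16}\pi\int_0^{1/4}\frac{f^*(s)\,ds}{\max(|x|,\sqrt s)}
\le\frac{16}\pi\Big(f^{**}(|x|)+f^*(|x|)\int_0^{1/4}\frac{ds}{\sqrt s}\Big)
\le\frac{32}\pi f^{**}(|x|).
\]
Thus $W^*(t)\le\frac{32}\pi f^{**}(t/2)\le\frac{64}\pi Rf(t)$.

\emph{Estimate of $V$.} Fix $0<t\le1/4$, and let $\lambda=K\,Rf(t)$ with $K\ge2$. The indices with $s_k<t$ satisfy $k\ge1$, and \eqref{classical} gives
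\[
\sum_{s_k<t}|\{|Th_k|>\lambda\}|\le\frac C\lambda\int_0^{4t}f^*\le\frac{4Ct}K .
\]
If $s_k\ge t$, then $|h_k|\le f^{**}(s_k)\le Rf(t)/\log(es_k/t)\le\lambda$. So \eqref{tail} gives
\[
\sum_{s_k\ge t}|\{|Th_k|>\lambda\}|\le8C\sum_{s_k\ge t}s_k\Big(\frac{es_k}t\Big)^{-K}
\le8Ce^{-K}t\sum_{s_k\ge t}\frac t{s_k}\le11Ce^{-K}t .
\]
For a large absolute $K$, the two bounds add up to at most $t$. Hence $V^*(t)\le K\,Rf(t)$.

Finally, for $0<t<2$,
\[
(Th)^*(t)\le W^*(t/8)+2V^*(t/8)\le C\,Rf(t/8)\le8C\,Rf(t).
\]
This proves Theorem \ref{A}(b).\qed

\section{Optimal domains}

\begin{proof}[Proof of Theorem \ref{B}]
Both $Y_R$ and $Y_S$ are symmetric ideals, since $R$ and $S$ are sublinear and monotone in $f^*$. Theorem \ref{A}(a) and the dilation invariance of $Y$ give $[T,Y]\subseteq Y_R$. If $f\in Y_R$, then $f_\flat\in[T,Y]$ by Theorem \ref{A}(b). So every symmetric ideal containing $[T,Y]$ contains $Y_R$.

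For completeness we include the classical argument for $S$. By \eqref{classical}, $Y_S\subseteq[T,Y]$. Given $f\in L^1$, let $f_\sharp(x)=f^*(x)$ on $(0,1)$ and $f_\sharp(x)=f^*(2+x)$ on $(-1,0)$. Then $f_\sharp^*=f^*$. For $h=f_\sharp\chi_{(0,1)}$ and $0<t<1$,
\[
Th(-t)=\frac1\pi\int_0^1\frac{f^*(s)}{s+t}\,ds\ge\frac1{4\pi}\int_0^2\frac{f^*(s)}{\max(s,t)}\,ds=\frac{Sf(t)}{4\pi}.
\]
Hence $Sf(t)\le4\pi(Th)^*(t/2)$ on $(0,2)$, and $f_\sharp\in[T,Y]$ implies $f\in Y_S$. So every symmetric ideal contained in $[T,Y]$ is contained in $Y_S$.

The criterion for symmetry follows. The norm equivalences follow by taking norms in the same four pointwise inequalities.
\end{proof}

\begin{corollary}\label{cor}
Let $Y$ be a symmetric ideal. Each of the following conditions implies $[T,Y]=Y_R=Y_S$.
\begin{enumerate}
\item[(i)] For every $g\in Y$, the function $t\mapsto\int_t^2g^*(s)\,ds/s$ is in $Y$. In this case $[T,Y]=\{f\in L^1:f^{**}\in Y\}$.
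\item[(ii)] For every $g\in Y$, the function $t\mapsto g^*(t^2/2)$ is in $Y$. In this case $[T,Y]=\{f\in L^1:\ell f^{**}\in Y\}$.
\item[(iii)] If $g\in Y$ and $\|h\|_p\le\|g\|_p$ for all $1\le p<\infty$, then $h\in Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
Under (i), $f^{**}\in Y$ implies $f^*\in Y$ and hence $Sf\in Y$. Now use $f^{**}\le Rf\le Sf$. Under (ii), use the last three inequalities of \eqref{chain}. For (iii), we have, with norms on $(0,2)$,
\[
\|Sf\|_p\le(1+p)\|f^{**}\|_p\le e\|Rf\|_p .
\]
The first inequality follows from \eqref{Sform} and Hardy's inequality. The second follows by integrating the $p$th power of $Rf(t)\ge(1+p)f^{**}(te^p)$ over $(0,2e^{-p})$.
\end{proof}

For $0<p,q\le\infty$ and $\beta\in\R$, the Lorentz--Zygmund space $L^{p,q;\beta}$ is defined by the condition $t^{1/p}\ell^\beta g^*\in L^q((0,2),dt/t)$.

For $p<\infty$ it satisfies (i). Indeed, at the points $t_k=2^{1-k}$ we have $\int_{t_k}^2g^*(s)\,ds/s\le\sum_{j\le k}g^*(t_j)$. The weights $w_k=t_k^{1/p}\ell(t_k)^\beta$ satisfy $w_k\le C_{p,\beta}2^{-(k-j)/(2p)}w_j$ for $j\le k$. Convolution with a decaying geometric sequence is bounded on $q$-summable sequences for every $0<q\le\infty$, and (i) follows.

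For $p=\infty$ it satisfies (ii), by a change of variable and $\ell(t)\le\ell(t^2/2)\le2\ell(t)$. Therefore
\[
[T,L^{p,q;\beta}]=\begin{cases}\{f\in L^1:f^{**}\in L^{p,q;\beta}\},&p<\infty,\\ \{f\in L^1:f^{**}\in L^{\infty,q;\beta+1}\},&p=\infty.\end{cases}
\]
This contains \eqref{scales}, because $\Lexp^\alpha=L^{\infty,\infty;-\alpha}$, $L(\log L)^\alpha=L^{1,1;\alpha}$, and
\[
\int_0^2f^{**}\ell^\alpha=\frac1{\alpha+1}\int_0^2f^*(\ell^{\alpha+1}-1).
\]
Condition (iii) covers, for instance, every Orlicz space whose Young function is entire with nonnegative Taylor coefficients.

\section{Proof of Theorem \ref{C}}

(a) We have $d(Y)=\infty$ exactly when $\ell\notin Y$. In that case $Y_R=\{0\}$ by \eqref{chain}, so $[T,Y]=\{0\}$. If $d(Y)<\infty$, then $L^\infty\subseteq Y_S\subseteq[T,Y]$, because $S1=\ell$.

Suppose $0<d(Y)<\infty$, and let $0\ne f\in L^1$. Let $\sigma$ be as in Proposition \ref{signs}. Divide \eqref{rear} by $\ell(t)$, and let $t\to0$ and then $s\to0$. This gives
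\[
\liminf_{t\to0}\frac{(T(\sigma f))^*(t)}{\ell(t)}\ge\frac{2\|f\|_\infty}{\pi(1+\varepsilon)},
\]
also when $\|f\|_\infty=\infty$. If $b>0$ is smaller than the right side, then $(T(\sigma f))^*\ge b\ell\chi_{(0,a)}$ for some $a>0$. Hence $\|T(\sigma f)\|_Y\ge b\,d(Y)$. It follows that $T(\sigma f)\notin Y$ if $f$ is unbounded, and that $\|f\|_{[T,Y]}\ge\frac2\pi d(Y)\|f\|_\infty$.

Suppose $d(Y)=0$. For $0<a<1$ we have $S\chi_{(0,a)}\le\ell\chi_{(0,\sqrt a)}+\sqrt a$. Therefore
\begin{equation}\label{small}
\|S\chi_{(0,a)}\|_Y\to0\qquad(a\to0).
\end{equation}
Choose $a_j>0$ with $\|S\chi_{(0,a_j)}\|_Y\le2^{-j}$. Then $\sum_j\chi_{(0,a_j)}$ is unbounded and lies in $Y_S\subseteq[T,Y]$.

\medskip
(b) \emph{The two inequalities.} Since $(\ell\chi_{(0,a)})^{**}\ge\ell$ on $(0,a)$, we have $1\le d(\Lexp)<\infty$. So (a) gives the lower bound.

Let $|h|\le\chi_E$. The $L^2$ bound for $T$, and \eqref{bessel} combined with Jensen's inequality, give
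\begin{equation}\label{two}
(Th)^{**}(t)\le\Big(\frac{|E|}t\Big)^{1/2},\qquad
B\big(a(Th)^{**}(t)\big)\le1+\frac{a^2}{4\cos a}\,\frac{|E|}t .
\end{equation}
Take $E=I$ and write $2/t=e^v$. For the upper bound we must show that $(Th)^{**}(t)\le1+v$.

If $0\le v\le5/2$, then $e^{v/2}\le1+v$, by convexity and $e^{5/4}<7/2$. So the first inequality in \eqref{two} suffices.

For $v\ge5/2$ take $a=6/5$. Then $a^2/4=0.36<\cos a$, so it suffices to prove
\begin{equation}\label{num}
\log B\big(\tfrac65(1+v)\big)\ge\log(1+e^v)\qquad(v\ge5/2).
\end{equation}
We have $B(4.2)=\sum c_k$ and $B'(4.2)=\frac1{2.1}\sum kc_k$, where $c_k=4.41^k/(k!)^2$. Truncated to three decimals, $c_0,\dots,c_5$ are
\[
1,\quad4.41,\quad4.862,\quad2.382,\quad0.656,\quad0.115,
\]
and $\sum_{k\ge6}c_k<0.02$. Hence $13.4<B(4.2)<13.5$ and $B'(4.2)>11.6$. Since $1+e^{5/2}<13.25$, \eqref{num} holds at $v=5/2$. Its left side is convex, with derivative greater than $\frac65\cdot\frac{11.6}{13.5}>1$ at $v=5/2$. Its right side has derivative less than $1$. This proves \eqref{num}.

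\emph{Sharpness of $1$.} For $h_n=e^{inx}\chi_I$ we have $\|Th_n-ih_n\|_2\to0$, as in Lemma \ref{osc}. So $\|Th_n\|_{\Lexp}\ge\frac12\|Th_n\|_1\to1$, and $\|1\|_{[T,\Lexp]}=1$.

\emph{Sharpness of $2/\pi$.} Fix $0<b<a<\pi/2$, and let $|h|\le\chi_E$. By \eqref{Bgrowth} and \eqref{two}, $(Th)^{**}(t)\le\ell(t)/b+C_{a,b}$. Use this for $t\le|E|^{1/2}$, and the first inequality in \eqref{two} for larger $t$. This gives
\[
\|\chi_E\|_{[T,\Lexp]}\le\max\Big\{\frac1b+\frac{C_{a,b}}{\ell(|E|^{1/2})},\ |E|^{1/4}\Big\}.
\]
Let $|E|\to0$ and then $b\to\pi/2$.\qed

\section{Proof of Theorem \ref{D}}

By Theorem \ref{B} it suffices to find $f\in L^1$ and a Young function $\Phi$ such that $Rf\in Z\cap L_\Phi$ and $Sf\notin L_\Phi$. The inclusion $\Lexp\subseteq Z\cap L_\Phi$ then follows from $Rf\ge f^{**}(2)\ell$.

\emph{Step 1: one block.} For real $n,m\ge1$ put $t=2e^{-2nm}$, $a=2e^{-nm}$, and
\[
\phi(s)=\frac m{m+\log^+(s/t)}\,\chi_{(0,a)}(s).
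\]
This function is nonincreasing, and $0\le\phi\le\chi_{(0,a)}$. We claim that
\begin{equation}\label{block}
S\phi(t)\ge m\log(1+n),\qquad(R\phi)^{**}(t)\le5m,\qquad\ell^{**}(t)\le4nm .
\end{equation}
The first inequality holds because $\int_t^a\phi(s)\,ds/s=\int_0^{nm}\frac m{m+u}\,du$. The third holds because $\ell^{**}(t)=2+2nm$.

For the second, note that $R_0\phi(t)\le\sup_{u\ge0}\frac{m(1+u)}{m+u}\le m$. So $R\phi(t)\le1+2m$ by \eqref{R0}. Since $\phi^{**}\le1$, the definition of $R$ gives $R\phi(\tau)\le R\phi(t)+\log(et/\tau)$ for $\tau<t$. Averaging over $(0,t)$ gives $(R\phi)^{**}(t)\le2m+3\le5m$.

\emph{Step 2: the function.} For $j\ge1$ put $n_j=\exp(10\cdot4^j)$ and $b_j=n_j(1+\sum_{i<j}b_i)$. Let $t_j,a_j,\phi_j$ be the objects of Step 1 for the parameters $n_j,m_j$, and let $\psi_j=b_jS\chi_{(0,a_j)}$. Set $t_0=1$. By \eqref{small} for $Z$ and for $L^1$, we can choose $m_j\ge1$ inductively so large that
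\[
t_j<t_{j-1},\qquad\|\psi_j\|_Z\le2^{-j},\qquad\|\psi_j\|_{L^1(0,2)}\le2^{-j}t_{j-1}.
\]
Let $f=\sum_jb_j\phi_j$. Since $b_j\phi_j\le b_jS\phi_j\le\psi_j$, we have $f\in L^1$ and $Rf\le Sf\le\sum_j\psi_j\in Z$.

Put $\lambda_j=10b_jm_j$. We use $R\phi_i\le\ell$ for $i<j$, and $b_iR\phi_i\le\psi_i$ for $i>j$. By \eqref{block},
\[
(Rf)^{**}(t_j)\le4n_jm_j\sum_{i<j}b_i+5b_jm_j+\frac1{t_j}\sum_{i>j}\|\psi_i\|_1\le9b_jm_j+1\le\lambda_j .
\]
On the other hand,
\[
Sf(t_j)\ge b_jm_j\log(1+n_j)\ge4^j\lambda_j .
\]

\emph{Step 3: the Young function.} Define
\[
\Phi(u)=\sum_{j\ge1}\frac{2^{-j}}{t_j\lambda_j}(u-\lambda_j)_+ .
\]
Since $\lambda_j\to\infty$, this is a finite convex function. As $Rf$ is nonincreasing and $Rf(t_j)\le\lambda_j$,
\[
\int_0^2(Rf-\lambda_j)_+\le\int_0^{t_j}Rf\le t_j\lambda_j .
\]
Hence $\int_0^2\Phi(Rf)\le1$, and $Rf\in L_\Phi$. For every $\delta>0$, integrating the $j$th term over $(0,t_j)$ gives
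\[
\int_0^2\Phi(\delta Sf)\ge\sup_j2^{-j}(\delta4^j-1)=\infty .
\]
So $Sf\notin L_\Phi$. For $Y=Z\cap L_\Phi$, the equimeasurable functions $f_\flat$ and $f_\sharp$ therefore satisfy $f_\flat\in[T,Y]$ and $f_\sharp\notin[T,Y]$.

Finally, $Z=\Lexp^{1+\varepsilon}$ is an Orlicz space, and $d(Z)=0$ because $\ell\chi_{(0,a)}\le\ell(a)^{-\varepsilon}\ell^{1+\varepsilon}$. The intersection of two Orlicz spaces is the Orlicz space of the sum of their Young functions. This proves the last assertion.\qed

\end{document}
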